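\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\osigma}{\overline{\sigma}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\oInn}{\overline{Inn}}
\DeclareMathOperator{\AInn}{AInn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Amenable group actions on von Neumann algebras and prescribed actions on weakly dense C$^*$-subalgebras}
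\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cM$ be a von Neumann algebra with separable predual and $A$ any separable weakly dense C$^*$-subalgebra. We prove that strongly cocycle conjugate actions on $\cM$ are always cocycle conjugate through an asymptotically inner automorphism of $A$. Suppose moreover that $\cM$ is injective and properly infinite and that $A$ is simple and unital. Then every action of a countable amenable group on $\cM$ has a cocycle perturbation which leaves $A$ invariant and is conjugate on $A$ to any outer action given in advance. A version for locally compact amenable groups shows that every flow on such an $\cM$ can be perturbed to a continuous flow on $A$. Nuclearity is not assumed anywhere.
\end{abstract}

\section{Introduction}
Ocneanu \cite{Ocn} classified centrally free actions of countable amenable groups on McDuff factors, and Masuda \cite{Mas} gave a proof based on the intertwining argument of Evans and Kishimoto \cite{EK}. Sato \cite[Theorem 3.1]{Sat} then showed that the conjugating automorphism can be taken from a given separable \emph{nuclear} weakly dense C$^*$-subalgebra $A$. Namely, if two such actions $\alpha$, $\beta$ agree modulo approximately inner automorphisms, then
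\begin{equation}\label{EqSato}
\Ad U_g\circ\alpha_g=\osigma\circ\beta_g\circ\osigma^{-1}
\end{equation}
for some unitaries $U_g$ and the normal extension $\osigma$ of an approximately inner automorphism $\sigma$ of $A$. The actions themselves need not preserve $A$ in this result.

Two other lines of work are close to ours. The first, begun by Powers \cite{Pow}, asks when two representations of $A$ differ by an automorphism. Kishimoto, Ozawa, and Sakai \cite{KOS} settled this for irreducible representations of separable C$^*$-algebras. Giordano and Ng \cite{GN}, completing work of Futamura, Kataoka, and Kishimoto \cite{FKK}, treated type III and certain other properly infinite representations of simple nuclear C$^*$-algebras. They use nuclearity to obtain approximate unitary equivalence in norm. The second line concerns covariant representations. Kishimoto \cite{Kis83,Kis87} studied covariant irreducible representations and orbits of pure states for abelian groups. Covariant forms of Glimm's theorem, which embed actions of product type, are known for compact groups \cite{BKR}, for $\R$ \cite{KisQ}, and for $\Z$ \cite{Nog}.

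Our main result, Theorem \ref{ThmMain}, strengthens Sato's theorem in two ways. Part (i) gives a necessary and sufficient condition for (\ref{EqSato}) with $U$ a cocycle and $\sigma$ asymptotically inner. It needs no nuclearity, McDuff property, freeness, or amenability, and the condition holds under Sato's hypotheses. Part (ii) concerns amenable locally compact groups and properly infinite injective algebras. There $\beta$ is replaced by an action $\gamma$ \emph{on $A$}, which need not extend to the von Neumann algebra, and $\alpha$ is arbitrary. Thus the perturbed action itself preserves $A$, and its restriction to $A$ can be prescribed.

In Section \ref{Sec2} we lift sequences which are central only in the strong topology to norm central sequences of unitaries. In place of the approximate diagonal used in \cite{Sat} we use quasicentral approximate units, an idea taken from Kirchberg--R\o rdam \cite{KR} and Ando--Kirchberg \cite{AK}. An intertwining in the manner of \cite{EK,FKK,KOS} then gives Theorem \ref{ThmHom}, which removes nuclearity and simplicity from the Giordano--Ng theorem. In Section \ref{Sec3} we combine it with the uniqueness theorem of Ciuperca, Giordano, Ng, and Niu \cite{CGNN}, Fell's absorption trick, and a category argument on a space of covariant representations. Category arguments on spaces of cocycles appear, for other purposes, in \cite{MV,HM}.

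The following conventions are used throughout. The von Neumann algebra $\cM$ has separable predual and acts standardly on $H$, with a cyclic and separating unit vector $\xi$. Thus $x\mapsto\|x\xi\|$ defines the strong topology on bounded subsets of $\cM$. We write $U(\cM)$ for the unitary group and $\oInn(\cM)$ for the group of approximately inner automorphisms. The C$^*$-algebra $A$ is separable, $A^1$ is its unit ball, $A_{\rm sa}$ its self-adjoint part, and $(a_j)$ a dense sequence in $A^1$. The group $\AInn(A)$ consists of the automorphisms which are point-norm limits $\lim_{t\to\infty}\Ad u_t$, for a norm continuous path of unitaries with $u_0=1$. If $A$ has no unit, these unitaries belong to the unitization, to which all homomorphisms and actions are extended unitally. Groups are second countable and locally compact, and actions are continuous, in the point-norm sense on C$^*$-algebras. An $\alpha$-cocycle is a strongly continuous map $u:G\to U(\cM)$ with $u_{gh}=u_g\alpha_g(u_h)$. These form a Polish space $Z^1(\alpha)$ under uniform convergence on compact sets.

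\section{Central sequences and dense homomorphisms}\label{Sec2}
By adjoining a unit we may assume in this section that $A$ is unital. Let $\Hom(A,\cM)$ be the Polish space of unital $*$-homomorphisms with the topology of pointwise strong$*$ convergence. Since its elements are $*$-homomorphisms, this is also the topology of pointwise weak convergence. We call $\pi$ \emph{dense} if $\pi(A)''=\cM$. We write $\rho\prec\pi$ if $\rho$ is in the closure of the unitary orbit $\{\Ad u\circ\pi: u\in U(\cM)\}$. This relation is transitive. We write $\pi\sim\rho$ if $\rho\prec\pi$ and $\pi\prec\rho$.

The first two lemmas are versions of standard facts.

\begin{lemma}\label{LemDil}
Let $\cN$ be a von Neumann algebra on any Hilbert space and $z\in\cN^1$. There are unitaries $u_k\in\cN$ such that $u_k\eta\to z\eta$ whenever $\|z\eta\|=\|\eta\|$.
\end{lemma}
\begin{proof}
The condition on $\eta$ means $|z|\eta=\eta$, so we can treat the finite and properly infinite summands separately. If $\cN$ is finite, then $z=u|z|$ for a unitary $u$. If $\cN$ is properly infinite, take projections $r_k\nearrow1$ with $r_k$ equivalent to $1-r_k$. Then $\cN\cong M_2(r_k\cN r_k)$, and the Halmos dilation gives a unitary $u_k$ with $r_ku_kr_k=r_kzr_k$. Hence $u_k\to z$ weakly. As $\|u_k\eta\|=\|z\eta\|$, we get $u_k\eta\to z\eta$ in norm.
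\end{proof}

In particular every isometry in $\cM$ is a strong limit of unitaries. So for $\pi,\rho\in\Hom(A,\cM)$ and isometries $t_k\in\cM$,
\begin{equation}\label{EqIso}
t_k^*\pi(a)t_k\to\rho(a)\ \text{weakly for all }a\in A\quad\Longrightarrow\quad\rho\prec\pi .
\end{equation}

Fix a free ultrafilter $\omega$ on $\N$. A representation of $A$ on a Hilbert space $L$ induces a representation of the norm ultrapower $A^\omega$ on the Hilbert space ultrapower $L^\omega$, which we write as multiplication. We regard $A\subset A^\omega$ and $L\subset L^\omega$ by constant sequences.

\begin{lemma}\label{LemCut}
Let $K\subset L^\omega$ be an $A$-invariant subspace. There is a net of positive contractions $f_\nu\in A^\omega$, each acting as the identity on $K$, such that $\|[f_\nu,a]\|\to0$ for $a\in A$, and $\|yf_\nu\|\to0$ for every $y\in A^\omega$ with $yK=0$.
\end{lemma}
\begin{proof}
The C$^*$-algebra $J=\{y\in A^\omega: yK=y^*K=0\}$ satisfies $AJ+JA\subset J$, so it is an ideal of $C^*(A,J)$. Take an approximate unit $(e_\nu)$ of $J$ which is quasicentral in $C^*(A,J)$ \cite{Arv}, and set $f_\nu=1-e_\nu$. If $yK=0$, then $y^*y\in J$, so $\|yf_\nu\|^2=\|f_\nu y^*yf_\nu\|\to0$.
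\end{proof}

The next lemma replaces \cite[Lemma 2.1(ii)]{Sat}. The unitaries in its proof need not almost commute with normal functionals, so we do not take their logarithms. We first lift them to central contractions.

\begin{lemma}\label{LemKey}
Let $\pi\in\Hom(A,\cM)$ be dense, $F\subset A$ finite, $\eps>0$, and $\cV$ a neighbourhood of $1$ in $U(\cM)$. Then $\pi$ has an open neighbourhood $O$ such that every $\pi'\in O$ in the unitary orbit of $\pi$ can be written as
\[
\pi'=\Ad w\circ\pi\circ\Ad e^{ih},\qquad w\in\cV,\quad h\in A_{\rm sa},\quad \|[h,a]\|<\eps\ \ (a\in F).
\]
\end{lemma}
\begin{proof}
Otherwise there are $U_n\in U(\cM)$ such that $\Ad U_n^*\circ\pi\to\pi$ and no $\Ad U_n^*\circ\pi$ has this form. Then $[U_n,\pi(a)]\to0$ strongly for $a\in A$. By Kaplansky's density theorem choose $x_n\in A^1$ with $\pi(x_n)-U_n\to0$ strongly. Let $A^\omega$ act on $H^\omega$ through $\pi$ and put $x=(x_n)_n$, so that $[x,a]H=0$ for $a\in A$. For the net given by Lemma \ref{LemCut} with $K=H$, we have $xf_\nu\xi=(U_n\xi)_n$ and
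\[
\|[xf_\nu,a]\|\le\|[x,a]f_\nu\|+\|[f_\nu,a]\|\to0 .
\]
Hence for each $k$ there are infinitely many $n$ for which some $y\in A^1$ satisfies $\|(\pi(y)-U_n)\xi\|<1/k$ and $\|[y,a_j]\|<1/k$ for $j\le k$. After replacing $(U_n)$ by a subsequence, we therefore have a contraction $z$ in $B=A^\omega\cap A'$ with $z\xi=(U_n\xi)_n$.

Choose $\delta>0$ such that $\cV$ contains all unitaries $w$ with $\|(w-1)\xi\|<\delta$. Let $\cN$ be the von Neumann algebra generated by $B$ on $H^\omega$. Since $\|z\xi\|=1$, Lemma \ref{LemDil} gives a unitary $e^{iT}$, with $T\in\cN_{\rm sa}$, such that $\|e^{iT}\xi-z\xi\|<\delta$. By Kaplansky's theorem, $T$ is a strong limit of a bounded net from $B_{\rm sa}$. So there is $h=(h_n)_n\in B$, with $h_n\in A_{\rm sa}$, such that $\|e^{ih}\xi-z\xi\|<\delta$. For some $n$ we then have
\[
\|(\pi(e^{ih_n})-U_n)\xi\|<\delta,\qquad \|[h_n,a]\|<\eps\quad(a\in F).
\]
Now $w=U_n^*\pi(e^{ih_n})\in\cV$ and $\Ad U_n^*\circ\pi=\Ad w\circ\pi\circ\Ad e^{-ih_n}$, a contradiction.
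\end{proof}

\begin{theorem}\label{ThmHom}
Let $A$ be a separable C$^*$-algebra, $\cM$ a von Neumann algebra with separable predual, and $\pi,\rho:A\to\cM$ dense $*$-homomorphisms. Then $\pi\sim\rho$ if and only if
\[
\rho=\Ad W\circ\pi\circ\sigma\quad\text{for some }W\in U(\cM),\ \sigma\in\AInn(A).
\]
In this case $W$ can be chosen in any given neighbourhood of $1$.
\end{theorem}
\begin{proof}
If $\sigma=\lim\Ad u_t$, then $\sigma^{-1}=\lim\Ad u_t^*$, so $\pi\circ\sigma\sim\pi$. This proves the ``if'' part.

Suppose $\pi\sim\rho$, so that the two unitary orbits have the same closure. We construct $W_n\in U(\cM)$, inner automorphisms $\sigma_n$ of $A$, and decreasing open sets $O_n\ni\pi_n$, where
\[
\pi_n=\Ad W_n\circ\pi\circ\sigma_n\ \ (n\text{ even}),\qquad
\pi_n=\Ad W_n\circ\rho\circ\sigma_n\ \ (n\text{ odd}).
\]
Once $W_n$ and $\sigma_n$ are known, $O_n$ is obtained from Lemma \ref{LemKey} applied to $\pi_n$, $\eps=2^{-n}$, and
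\[
F_n=\{a_j,\ \sigma_n^{-1}(a_j): j\le n\},\qquad
\cV_n=\{w:\|(w-1)W_n\xi\|+\|(w^*-1)\xi\|<2^{-n}\}.
\]
We shrink it so that it has diameter less than $2^{-n}$ in a fixed compatible metric and, for $n\ge1$, lies in $O_{n-1}$.

Start with $W_0=1$ and $\sigma_0=\sigma_1={\rm id}$, and choose $W_1$ with $\pi_1\in O_0$. Assume the construction is done up to $n+1$. Since $\pi_{n+1}\prec\pi_n$, the unitary orbit of $\pi_n$ contains some $\pi_{n+2}\in O_{n+1}\subset O_n$. By the choice of $O_n$,
\[
\pi_{n+2}=\Ad w_n\circ\pi_n\circ\Ad e^{ih_n},\qquad w_n\in\cV_n,\quad\|[h_n,a]\|<2^{-n}\ \ (a\in F_n).
\]
Set $W_{n+2}=w_nW_n$ and $\sigma_{n+2}=\sigma_n\circ\Ad e^{ih_n}$. This completes the induction.

By the definition of $\cV_n$, the sequence $(W_{2n+r})_n$ is strong$*$ Cauchy for $r=0,1$, so it converges to a unitary $W^{(r)}$. For $j\le n$ and $t\in[0,1]$ we have
\[
\|\sigma_n\circ\Ad e^{ith_n}(a_j)-\sigma_n(a_j)\|<2^{-n},\qquad
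\|\sigma_{n+2}^{-1}(a_j)-\sigma_n^{-1}(a_j)\|<2^{-n}.
\]
Hence $(\sigma_{2n+r})_n$ converges to an automorphism $\sigma^{(r)}$, and concatenating the paths $e^{ith_{2n+r}}$ shows that $\sigma^{(r)}\in\AInn(A)$. Since $\pi_n,\pi_{n+1}\in O_n$, we obtain
\[
\Ad W^{(0)}\circ\pi\circ\sigma^{(0)}=\Ad W^{(1)}\circ\rho\circ\sigma^{(1)}.
\]
Take $W=W^{(1)*}W^{(0)}$ and $\sigma=\sigma^{(0)}\circ(\sigma^{(1)})^{-1}$.

Finally, $(W,\sigma)$ may be replaced by $(W\pi(e^{-ih}),\Ad e^{ih}\circ\sigma)$ for any $h\in A_{\rm sa}$. By Kaplansky's theorem $\pi(e^{ih})$ can be made arbitrarily close to $W$.
\end{proof}

When $A\subset\cM$ is weakly dense, with inclusion map $\iota$, we call $\theta\in\Aut(\cM)$ \emph{$A$-approximately inner} if $\theta\circ\iota\sim\iota$.

\begin{corollary}\label{CorAut}
An automorphism $\theta$ of $\cM$ is $A$-approximately inner if and only if $\theta=\Ad W\circ\osigma$, where $W\in U(\cM)$ and $\osigma\in\Aut(\cM)$ extends some $\sigma\in\AInn(A)$. Every $\theta\in\oInn(\cM)$ has this form.
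\end{corollary}
\begin{proof}
Apply Theorem \ref{ThmHom} to $\iota$ and $\theta\circ\iota$. If $\Ad u_n\to\theta$ in $\Aut(\cM)$, then also $\Ad u_n^*\to\theta^{-1}$, so $\theta\circ\iota\sim\iota$.
\end{proof}

For injective $\cM$, \cite[Theorem 1.2]{CGNN} states that $\pi\sim\rho$ if and only if, for each positive $a\in A$, the support projections of $\pi(a)$ and $\rho(a)$ are Murray--von Neumann equivalent. Nonzero projections in a type III factor with separable predual are all equivalent. So Theorem \ref{ThmHom} gives the following extension of \cite[Theorem 2.9]{GN}.

\begin{corollary}\label{CorInj}
Let $\cM$ be injective and $\pi,\rho:A\to\cM$ dense. Then $\rho=\Ad W\circ\pi\circ\sigma$ for some $W\in U(\cM)$ and $\sigma\in\AInn(A)$ if and only if $\pi(a)$ and $\rho(a)$ have equivalent supports for all positive $a\in A$. If $\cM$ is a factor of type III, this just means $\ker\pi=\ker\rho$.
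\end{corollary}

\section{Cocycle conjugacy results}\label{Sec3}
A $*$-homomorphism $\pi:A\to\cM$ is \emph{full} if $\pi(a)$ lies in no proper norm closed ideal of $\cM$ for any $a\ne0$. For a weakly dense $A\subset\cM$, the inclusion is automatically full if $\cM$ is a type III factor, or if $A$ is simple and unital.

The next definition is modelled on the type I orbits with trivial stabilizer in \cite{Kis87}.

\begin{definition}
Let $\gamma$ be an action of $G$ on $A$. For a nondegenerate representation $\tau$ on a separable Hilbert space, define $\widetilde\tau:A\to L^\infty(G,\tau(A)'')$ by
\[
\widetilde\tau(a)(s)=\tau(\gamma_{s^{-1}}(a)).
\]
We call $\tau$ \emph{$\gamma$-free} if $\widetilde\tau(A)''\supset1\otimes L^\infty(G)$. We say that $\gamma$ \emph{has a free orbit} if it has a faithful $\gamma$-free representation.
\end{definition}

Being $\gamma$-free depends only on the quasi-equivalence class of $\tau$. For discrete $G$ it means that the representations $\tau\circ\gamma_g$ are mutually disjoint. We shall see in Lemma \ref{LemOuter} that every outer action of a countable group on a simple $A$ has a free orbit.

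\begin{theorem}\label{ThmMain}
Let $\cM$ be a von Neumann algebra with separable predual, $A$ a separable weakly dense C$^*$-subalgebra, and $\alpha$ an action of a second countable locally compact group $G$ on $\cM$.
\begin{enumerate}
\item[{\rm(i)}] Let $\beta$ be an action of $G$ on $\cM$. There exist $U\in Z^1(\alpha)$ and $\sigma\in\AInn(A)$, extending to $\osigma\in\Aut(\cM)$, such that
\[
\Ad U_g\circ\alpha_g=\osigma\circ\beta_g\circ\osigma^{-1}\qquad(g\in G)
\]
if and only if $\alpha$ and $\beta$ are cocycle conjugate through an $A$-approximately inner automorphism. This holds if they are cocycle conjugate through an element of $\oInn(\cM)$. When $\cM$ is an injective type III factor, it holds whenever they are cocycle conjugate.
\item[{\rm(ii)}] Suppose that $G$ is amenable, $\cM$ is injective and properly infinite, and the inclusion $A\subset\cM$ is full. Let $\gamma$ be any action of $G$ on $A$ with a free orbit. Then there exist $U\in Z^1(\alpha)$ and $\sigma\in\AInn(A)$ such that $\Ad U_g\circ\alpha_g(A)=A$ and
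\[
\Ad U_g\circ\alpha_g|_A=\sigma\circ\gamma_g\circ\sigma^{-1}\qquad(g\in G).
\]
The cocycles $U$ which occur in this way are dense in $Z^1(\alpha)$.
\end{enumerate}
\end{theorem}

We may assume that $A$ is unital. Indeed, if it is not, a faithful $\gamma$-free representation extends to one of $A+\mathbb{C}1$. Fullness also passes to $A+\mathbb{C}1$, because each nonzero $x\in A+\mathbb{C}1$ has $0\neq xa\in A$ for some $a\in A$.

Put $X=\Hom(A,\cM)$, and let $X_0$ be the set of elements whose unitary orbit is dense in $X$. We need the following case of the uniqueness theorem of \cite{CGNN}, stated as \cite[Proposition 3.1]{GN}: \emph{if $\cM$ is injective and properly infinite, then $\pi\sim\rho$ for any two full $\pi,\rho\in X$.}

\begin{lemma}\label{LemGen}
Let $\cM$ be injective and properly infinite, and $A$ any separable unital C$^*$-algebra.
\begin{enumerate}
\item[{\rm(i)}] Every faithful unital representation of $A$ on a separable Hilbert space is quasi-equivalent to a full element of $X$.
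\item[{\rm(ii)}] $X_0$ is a dense $G_\delta$ set which contains all full elements and consists of faithful ones.
\item[{\rm(iii)}] Under the hypotheses of Theorem \ref{ThmMain}{\rm(ii)}, the set $X_1$ of dense $\gamma$-free elements of $X_0$ is dense in $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The infinite multiple of the representation has no nonzero compact operator in its range, so it is full as a map into $B(\ell^2)$. Compose it with a unital normal embedding $B(\ell^2)\subset\cM$.

(ii) Let $\pi$ be full and $\rho\in X$. Take isometries $s_1,s_2\in\cM$ with $s_1s_1^*+s_2s_2^*=1$. Then $\rho'=s_1\rho(\cdot)s_1^*+s_2\pi(\cdot)s_2^*$ is full, and $\rho\prec\rho'\prec\pi$ by (\ref{EqIso}) and the uniqueness theorem. So $\pi\in X_0$. Full elements exist by (i), so $X_0$ is dense. For open $O\subset X$, the set of elements whose orbit meets $O$ is open, so $X_0$ is a $G_\delta$. If $\tau\in X_0$, then $\pi\prec\tau$, so $\ker\tau\subset\ker\pi=0$.

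(iii) By Kaplansky's theorem, $\tau\in X$ is dense if and only if
\begin{equation}\label{EqDense}
\inf_{b\in A^1}\|(\tau(b)-x)\xi\|=0
\end{equation}
for all $x$ in a countable strongly dense subset of $\cM^1$. Next take a nowhere vanishing $\zeta_0\in L^2(G)$, so that $\xi\otimes\zeta_0$ is separating for $L^\infty(G,\cM)$. Then $\tau$ is $\gamma$-free if and only if
\[
\inf_{b\in A^1}\|(\widetilde\tau(b)-1\otimes f)(\xi\otimes\zeta_0)\|=0
\]
for all $f$ in a countable strongly dense subset of the unit ball of $L^\infty(G)$. For fixed $b$ both norms are continuous in $\tau$, the second by dominated convergence. So both properties define $G_\delta$ sets, and these are unitarily invariant. The first contains the full element $\iota$, and the second contains a full element by (i). By (ii) both sets are dense, and Baire's theorem applies.
\end{proof}

Under the hypotheses of Theorem \ref{ThmMain}(ii), consider the space of covariant pairs
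\[
Y=\{(\pi,u)\in X\times Z^1(\alpha):\ \Ad u_g\circ\alpha_g\circ\pi=\pi\circ\gamma_g\ \text{ for all }g\in G\}.
\]
It is closed in the product, hence Polish. The amenability of $G$ is used only in the next lemma.

\begin{lemma}\label{LemCov}
Let $v\in Z^1(\alpha)$, let $C\subset G$ be compact, and let $\eps>0$.
\begin{enumerate}
\item[{\rm(i)}] There is $(\pi,u)\in Y$ with $\pi\in X_0$ and $\sup_{g\in C}\|(u_g-v_g)\xi\|<\eps$.
\item[{\rm(ii)}] If $(\rho,v)\in Y$, $F\subset A$ is finite, and $x\in\cM^1$, then this pair can be chosen so that, for some $b\in A^1$,
\[
\|(\pi(b)-x)\xi\|<\eps,\qquad\|(\pi(a)-\rho(a))\xi\|<\eps\quad(a\in F).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $(z_g)$ be the canonical unitary implementation of $\alpha$ on $H$. It is a strongly continuous representation which normalizes $\cM$ and $\cM'$. Let $\lambda$ be the left regular representation and put $\alpha^v_g=\Ad v_g\circ\alpha_g$. By amenability there is a unit vector $\zeta\in L^2(G)$ with
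\[
\sup_{g\in C}\|\lambda_g\zeta-\zeta\|<\eps .
\]
Take $\tau\in X_1$ and define a representation $\Pi$ of $A$ on $H\otimes L^2(G)$, with values in $L^\infty(G,\cM)$, by
\[
\Pi(a)(s)=\alpha^v_s\circ\tau\circ\gamma_{s^{-1}}(a).
\]
Since $\alpha_g^v(\Pi(a)(g^{-1}s))=\Pi(\gamma_g(a))(s)$, the unitary representation $R_g=v_gz_g\otimes\lambda_g$ satisfies $\Ad R_g\circ\Pi=\Pi\circ\gamma_g$.

We now transport $(\Pi,R)$ back to $H$. Call $T:H\to H\otimes L^2(G)$ \emph{$\cM'$-linear} if $Ty=(y\otimes1)T$ for all $y\in\cM'$. The isometry $S\eta=\eta\otimes\zeta$ is $\cM'$-linear. So is the unitary $T_0\eta=\sum_js_j^*\eta\otimes e_j$, where $(e_j)$ is an orthonormal basis of $L^2(G)$ and $s_j\in\cM$ are isometries with $\sum_js_js_j^*=1$. Applying Lemma \ref{LemDil} to the isometry $T_0^*S\in\cM$, we get $\cM'$-linear unitaries $T_n$ with $T_n\to S$ strongly. Set
\[
\pi_n(a)=T_n^*\Pi(a)T_n,\qquad u^{(n)}_g=T_n^*R_gT_nz_g^* .
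\]
These operators commute with $\cM'$, so they lie in $\cM$. Moreover $g\mapsto u^{(n)}_gz_g$ is a continuous unitary representation which implements $\gamma$ in $\pi_n$. Hence $(\pi_n,u^{(n)})\in Y$. The set $\{z_g^*\xi,\ v_g\xi:g\in C\}$ is compact, so uniformly for $g\in C$,
\[
\|(u^{(n)}_g-v_g)\xi\|=\|R_gT_nz_g^*\xi-T_nv_g\xi\|
\ \longrightarrow\ \|v_g\xi\otimes(\lambda_g\zeta-\zeta)\|=\|\lambda_g\zeta-\zeta\|.
\]

To see that $\pi_n\in X_0$, take unit vectors $\zeta_k\in L^2(G)$ whose supports shrink to the identity. Define isometries $t_k\in\cM$ by $t_k\eta=T_n^*(\eta\otimes\zeta_k)$. As $s\mapsto\Pi(a)(s)$ is strongly continuous,
\[
t_k^*\pi_n(a)t_k=\int_G|\zeta_k(s)|^2\,\Pi(a)(s)\,ds\ \longrightarrow\ \tau(a)\quad\text{weakly}.
\]
By (\ref{EqIso}) we get $\tau\prec\pi_n$, and $\tau\in X_0$ gives $\pi_n\in X_0$. Thus $(\pi_n,u^{(n)})$ satisfies (i) for all large $n$, whichever $\tau\in X_1$ was chosen.

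(ii) Since $(\rho,v)\in Y$, we have $\alpha_s^v\circ\rho\circ\gamma_{s^{-1}}=\rho$. Therefore
\[
\|\Pi(a)S\xi-S\rho(a)\xi\|^2=\int_G\big\|\alpha^v_s\big((\tau-\rho)(\gamma_{s^{-1}}(a))\big)\xi\big\|^2\,|\zeta(s)|^2\,ds .
\]
By dominated convergence this tends to $0$ as $\tau\to\rho$. By Lemma \ref{LemGen}(iii), we can choose $\tau\in X_1$ so that it is less than $\eps^2$ for all $a\in F$.

We claim that $\Pi(A)''=L^\infty(G,\cM)$. Since $\tau$ is $\gamma$-free, every operator in $\widetilde\tau(A)'$ is decomposable. For almost every $s$, its fibre at $s$ commutes with all $\tau(\gamma_{s^{-1}}(a_j))$, and so lies in $\tau(A)'=\cM'$. Hence $\widetilde\tau(A)''=L^\infty(G,\cM)$. The claim follows, because $\Pi$ is the composition of $\widetilde\tau$ with the automorphism of $L^\infty(G,\cM)$ which acts by $\alpha^v_s$ on the fibre at $s$.

By the claim and Kaplansky's theorem applied to $x\otimes1$, there is $b\in A^1$ with $\|\Pi(b)S\xi-Sx\xi\|<\eps$. For any $c\in A$ and $y\in\cM$,
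\[
\|(\pi_n(c)-y)\xi\|=\|\Pi(c)T_n\xi-T_ny\xi\|\ \longrightarrow\ \|\Pi(c)S\xi-Sy\xi\|.
\]
Taking $(c,y)=(b,x)$ and $(c,y)=(a,\rho(a))$ for $a\in F$ gives (ii) for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
(i) The condition is necessary by Corollary \ref{CorAut}. Conversely, suppose $\Ad V_g\circ\alpha_g=\theta\circ\beta_g\circ\theta^{-1}$ with $V\in Z^1(\alpha)$ and $\theta$ $A$-approximately inner. Write $\theta=\Ad W\circ\osigma$ by Corollary \ref{CorAut}. Then the cocycle $U_g=W^*V_g\alpha_g(W)$ has the required property. The last two assertions follow from Corollary \ref{CorAut}, and from Corollary \ref{CorInj} applied to $\iota$ and $\theta\circ\iota$.

(ii) By Lemma \ref{LemCov}, the $G_\delta$ set $\{(\pi,u)\in Y:\pi\in X_0\}$ is dense in $Y$. By the same lemma, so is the open set
\[
\{(\pi,u)\in Y:\ \|(\pi(b)-x)\xi\|<1/k\ \text{ for some }b\in A^1\}
\]
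for each $x\in\cM^1$ and $k\in\N$. By (\ref{EqDense}) and Baire's theorem, the pairs $(\pi,u)$ with $\pi\in X_0$ and $\pi(A)''=\cM$ form a dense subset $Y_0$ of $Y$.

Let $\Omega\subset Z^1(\alpha)$ be nonempty and open. By Lemma \ref{LemCov}(i), the open subset $Y\cap(X\times\Omega)$ of $Y$ is nonempty, so it contains some $(\pi,u)\in Y_0$. Both $\pi$ and $\iota$ belong to $X_0$, so $\pi\sim\iota$. Theorem \ref{ThmHom} gives $\pi=\Ad W\circ\iota\circ\sigma$ with $\sigma\in\AInn(A)$. We can take $W$ so close to $1$ that the cocycle $U_g=W^*u_g\alpha_g(W)$ still lies in $\Omega$. Then for $a\in A$,
\[
\Ad U_g\circ\alpha_g(\sigma(a))=W^*u_g\,\alpha_g(\pi(a))\,u_g^*W=W^*\pi(\gamma_g(a))W=\sigma(\gamma_g(a)).\qedhere
\]
\end{proof}

The next two lemmas supply actions with a free orbit. An action on $A$ is called \emph{outer} if no $\gamma_g$ with $g\ne1$ is implemented by a unitary multiplier.

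\begin{lemma}\label{LemOuter}
Every outer action $\gamma$ of a countable discrete group on a separable simple C$^*$-algebra $A$ has a free orbit.
\end{lemma}
\begin{proof}
Kishimoto \cite{Kis81} proved that an outer automorphism of a separable simple C$^*$-algebra sends some pure state to an inequivalent one. So for each $g\ne1$ there is a faithful irreducible representation $\pi_g$ disjoint from $\pi_g\circ\gamma_g$. Adjoin a unit if necessary, and take $\cM=B(\ell^2)$ in standard form. An element $\tau\in X$ is disjoint from $\tau\circ\gamma_g$ if and only if
\[
\inf_{b\in A^1}\big(\|(\tau(b)-1)\xi\|+\|\tau(\gamma_g(b))\xi\|\big)=0 .
\]
These $\tau$ form a unitarily invariant $G_\delta$ set, which is dense by Lemma \ref{LemGen}(i), (ii) applied to $\pi_g$. By Baire's theorem some $\tau\in X_0$ lies in all these sets. It is faithful and its translates are mutually disjoint. In the nonunital case, take the nondegenerate part of its restriction.
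\end{proof}

The following construction is related to Kishimoto's approximately inner flows with full Connes spectrum \cite{KisA}.

\begin{lemma}\label{LemFlow}
Every separable simple C$^*$-algebra $A$ which is not of type I admits an action of $\R$ with a free orbit.
\end{lemma}
\begin{proof}
Mar\'echal's theorem \cite{Mar} says that a separable C$^*$-algebra not of type I has a representation generating any given infinite hyperfinite factor. So we may regard $A$ as weakly dense in a Powers factor $\cP=\bigotimes_{m}(M_2,\psi)$, acting on the GNS space $L$ of the product state with cyclic separating vector $\eta$. We adjoin a unit if necessary. The flow will be a limit of inner ones, so it will preserve the original algebra.

Since $\psi$ is not a trace, there are matrix units $e_{kl}$ with $c=\psi(e_{12})\ne0$. Let $j_m:M_2\to\cP$ be the $m$th tensor factor. For $y\in M_2$ we have $j_m(y)\to\psi(y)1$ weakly. Also $j_m(y)\eta=y_m'\eta$ for a bounded sequence $y_m'\in\cP'$. Approximating $a\in\cP$ by finite tensors, we see that $[a,j_m(y)]\to0$ strongly.

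\emph{Claim.} Given a compact set $F\subset A$, $\mu\in\R$, $n\in\N$, and $\eps>0$, there are $h\in A_{\rm sa}$, $x\in A^1$, and $m\ge n$ such that
\[
\|[h,a]\|,\ \|[x,a]\|<\eps\ \ (a\in F),\qquad
\|(\Ad e^{ith}(x)-e^{i\mu t}j_m(e_{12}))\eta\|<\eps\ \ (|t|\le n).
\]
Let $J(y)=(j_m(y))_m$ act on $L^\omega$, and let $K$ be the closed span of $J(M_2)L$. Each $[J(y),a]$ with $a\in A$ vanishes on $L$, and hence on $K$ because $J$ is multiplicative. So $K$ is $A$-invariant. Since $K$ is separable, Kaplansky's theorem applied for each $m$ gives contractions $p=p^*$ and $q$ in $A^\omega$ which act on $K$ as $J(e_{11})$ and $J(e_{12})$. Then $[p,a]K=[q,a]K=0$ for $a\in A$. With $f_\nu$ from Lemma \ref{LemCut}, put $h'=\mu f_\nu pf_\nu$ and $x'=f_\nu qf_\nu$. For large $\nu$ their commutators with all elements of $F$ have norm less than $\eps/2$. They act on $K$ as $\mu J(e_{11})$ and $J(e_{12})$, so
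\[
\Ad e^{ith'}(x')\eta=e^{i\mu t}J(e_{12})\eta\qquad(t\in\R).
\]
Represent $h'$ by a bounded self-adjoint sequence and $x'$ by contractions. The quantities in the claim are equicontinuous in $a$ and $t$, so the $m$th terms satisfy the claim for all $m$ in some member of $\omega$.

Let $\mu_n=1$ for even $n$ and $\mu_n=\sqrt2$ for odd $n$. We choose $h_n,x_n,m_n$ inductively by the claim with $\mu=\mu_n$. Writing $k_n=h_1+\dots+h_n$ and $\gamma^{(n)}_t=\Ad e^{itk_n}$, we require for $|t|\le n$ that
\begin{gather}
\|\gamma^{(n)}_t(a)-\gamma^{(n-1)}_t(a)\|<2^{-n}\qquad(a\in E_n=\{a_1,\dots,a_n,x_1,\dots,x_{n-1}\}),\label{EqF1}\\
\|(\gamma^{(n)}_t(x_n)-e^{i\mu_nt}j_{m_n}(e_{12}))\eta\|<2^{-n}.\label{EqF2}
\end{gather}
To achieve this, take $F=\{k_{n-1}\}\cup\{\gamma^{(n-1)}_s(a):a\in E_n,\ |s|\le n\}$ and use Duhamel's estimate
\[
\|\Ad e^{it(k+h)}(a)-\Ad e^{itk}(a)\|\le|t|\sup_{|s|\le|t|}\|[h,\Ad e^{isk}(a)]\|.
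\]
It bounds the left side of (\ref{EqF1}) by $n\eps$. With the roles of $h$ and $k$ exchanged, it gives
\[
\|\gamma_t^{(n)}(x_n)-\Ad e^{ith_n}(x_n)\|\le n\big(\|[k_{n-1},x_n]\|+2n\|[k_{n-1},h_n]\|\big)\le n(1+2n)\eps .
\]
So both requirements hold when $\eps$ is small.

By (\ref{EqF1}), $\gamma^{(n)}_t(a)$ converges for every $a\in A$, uniformly for bounded $t$. The limit is an action $\gamma$ of $\R$, and $\|\gamma_t(x_n)-\gamma^{(n)}_t(x_n)\|\le2^{-n}$ for $|t|\le n$. By (\ref{EqF2}), $\gamma_t(x_{2n})\to ce^{it}1$ and $\gamma_t(x_{2n+1})\to ce^{i\sqrt2t}1$ weakly. Let $\tau$ be the inclusion $A\subset\cP$. By dominated convergence, $\widetilde\tau(A)''$ contains the functions $e^{-is}$ and $e^{-i\sqrt2s}$. These separate the points of $\R$, so they generate $L^\infty(\R)$.
\end{proof}

\begin{remark}
Theorem \ref{ThmMain}(ii) fails for every countable nonamenable group $G$. By \cite{Suz}, $G$ has an amenable action on a separable simple C$^*$-algebra $D$. Thus there is an equivariant conditional expectation from $\ell^\infty(G)\,\overline\otimes\,Z(D^{**})$ onto $Z(D^{**})$. A covariant factor representation of $D$ would give an invariant character of $Z(D^{**})$, hence an invariant mean on $G$. Tensoring with the Bernoulli shift gives an action $\gamma$ on $A=D\otimes\bigotimes_{G\times\N}M_2$, which is outer because it moves central sequences. It has no covariant irreducible representation, since this would restrict to a covariant factor representation of $D$. So the conclusion fails for an irreducible inclusion $A\subset B(\ell^2)$ and trivial $\alpha$.

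Fullness cannot be dropped either. Let $A=M_{2^\infty}\otimes\mathbb{K}$ in its tracial II$_\infty$ representation. The traces of projections in $A$ are the nonnegative dyadic rationals, so no automorphism scaling the trace by $3$ maps $A$ onto $A$.
\end{remark}

We finish with three consequences. The first contains Sato's theorem.

\begin{corollary}
Let $\cM$ be a McDuff factor and $A$ any separable weakly dense C$^*$-subalgebra. Let $\alpha$, $\beta$ be centrally free actions of a countable amenable group with $\alpha_g\circ\beta_g^{-1}\in\oInn(\cM)$ for all $g$. Then {\rm(\ref{EqSato})} holds with $U\in Z^1(\alpha)$ and $\sigma\in\AInn(A)$.
\end{corollary}
\begin{proof}
The predual is separable, since the GNS representation of a normal state is faithful and acts on a separable space. Under these hypotheses $\alpha$ and $\beta$ are cocycle conjugate through an element of $\oInn(\cM)$, by the main theorem of \cite{Mas} (see also \cite{Ocn}). Apply Theorem \ref{ThmMain}(i).
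\end{proof}

\begin{corollary}
Let $\cM$ be a properly infinite injective von Neumann algebra with separable predual, and $A$ a separable simple unital weakly dense C$^*$-subalgebra.
\begin{enumerate}
\item[{\rm(i)}] Every flow on $\cM$ has a cocycle perturbation which restricts to a point-norm continuous flow on $A$.
\item[{\rm(ii)}] Let $\alpha$ be an action of a countable amenable group $G$ on $\cM$. If $A$ admits an outer action of $G$, for instance if $A$ absorbs the Jiang--Su algebra $\mathcal Z$, then some cocycle perturbation of $\alpha$ leaves $A$ invariant. The converse holds when $\alpha_g$ is outer for all $g\neq1$.
\end{enumerate}
In both cases the cocycle can be taken arbitrarily close to $1$.
\end{corollary}
\begin{proof}
The inclusion is full, and $A$ is not of type I since it is simple, unital, and infinite dimensional. Apply Theorem \ref{ThmMain}(ii) with Lemma \ref{LemFlow} or Lemma \ref{LemOuter}. If $A\cong A\otimes\mathcal Z\cong A\otimes\bigotimes_{G\times\N}\mathcal Z$, the Bernoulli shift gives an outer action. For the converse, an outer automorphism of $\cM$ which preserves $A$ is outer on $A$.
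\end{proof}

\begin{corollary}
Let $\gamma$ be an outer action of a countable amenable group $G$ on a separable simple unital infinite dimensional C$^*$-algebra $A$. Then every action of $G$ on an infinite injective factor with separable predual is cocycle conjugate to the normal extension of $\gamma$ in some covariant representation. In particular, $\gamma$ has a covariant representation which is irreducible on $A$.
\end{corollary}
\begin{proof}
Injective factors are hyperfinite \cite{Con}, so $A$ embeds weakly densely into the given factor by \cite{Mar}. Apply Lemma \ref{LemOuter} and Theorem \ref{ThmMain}(ii), and use the representation $\iota\circ\sigma$. For the last statement take the trivial action on $B(\ell^2)$.
\end{proof}

\end{document}
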